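# Emergence of a mutant trait in a chaotically fluctuating population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single mutant in a general density-dependent individual-based model whose resident population need not be at equilibrium. A basic principle of adaptive dynamics says that the mutant can invade precisely when its Lyapunov exponent $\lambda$ along the resident dynamics is positive. For individual-based models this was known at stable equilibria and stable limit cycles. We prove it for chaotic residents described by an arbitrary hyperbolic SRB measure, and for residents with an absolutely continuous invariant measure. The initial resident state is drawn from a density. No uniform hyperbolicity, mixing rate or stochastic stability is assumed. Until the mutant reaches a small fraction of the carrying capacity $K$, it follows a branching process driven by a typical exact orbit. This determines the invasion probability and gives the invasion time $(\log K)/\lambda$, even when the resident state becomes unpredictable long before. As an application, we obtain a criterion for the emergence of host dormancy during a fluctuating virus epidemic.

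## 1. Introduction

### 1.1. Motivation and background

Metz, Nisbet and Geritz [MNG92] defined the fitness of a rare type as the top Lyapunov exponent of its linearized dynamics in the environment created by the residents. This definition, developed further in [RWM94, FG95], is meant to cover oscillating and chaotic communities.

A real mutant, however, starts as one individual in a finite population. That the exponent decides its fate was proved for residents at a stable equilibrium by Champagnat [C06]. Blath and Tóbiás [BT25] established such a result for a dormancy trait in a stable host–virus system, and pointed to fluctuating epidemics as an open problem. Billiard, Mian, Smadi and Tóbiás [BMST26] recently treated a one-type mutant in a birth-and-death process whose residents follow a stable hyperbolic limit cycle.

These proofs confine the residents to a neighbourhood of their attractor and then bound the mutant between two branching processes. For chaotic residents, this approach meets three obstacles.

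- *Unpredictability.* Demographic fluctuations have size $K^{-1/2}$ and grow exponentially. The residents can lose track of their initial orbit long before the invasion ends.
- *Many invariant measures.* A chaotic attractor carries many invariant measures, and the mutant may grow under some and decline under others [ABS96]. Closeness to the attractor therefore does not determine even the sign of the growth rate.
- *Feedback.* Beyond $\sqrt K$ individuals, the mutant perturbs the residents more than the noise does. The statistics of a nonuniformly hyperbolic attractor need not be stable under perturbation.

Our goal is to prove the invasion principle in spite of these obstacles.

### 1.2. The stochastic individual-based model

There are $d$ resident types and $k$ mutant types, such as active, dormant and infected mutants. States are written $z=(x,y)\in[0,\infty)^d\times[0,\infty)^k$. We use $|\cdot|$ for the $\ell^1$-norm and the induced matrix norm, and put $U=(0,\infty)^d$.

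Let $J\subset\{-1,0,1,\dots\}^{d+k}$ be a finite set of transitions $\ell=(\ell^x,\ell^y)$. The **rescaled population model** $\mathbf N^K=(X^K,Y^K)$ is the Markov chain with jumps
$$z\to z+\ell/K\quad\text{at rate }Ka_\ell(z).$$
The functions $a_\ell\ge0$ are smooth, and $a_\ell(z)=0$ if $z_i=0$ and $\ell_i=-1$ for some $i$. Let $J_0=\{\ell\in J:\ell^y=0\}$ and $J_1=J\setminus J_0$. Mutants only descend from mutants, so $a_\ell(x,0)=0$ for $\ell\in J_1$. Put
$$b_\ell(x)=\nabla_ya_\ell(x,0),\qquad A(x)=\sum_{\ell\in J_1}\ell^y\,b_\ell(x)^{\mathsf T}.$$
The off-diagonal entries of $A(x)$ are nonnegative. Throughout the paper we assume the following for every $x\in U$.

- **(A1)** The vectors $\ell^x$ with $\ell\in J_0$ and $a_\ell(x,0)>0$ span $\mathbb R^d$.
- **(A2)** The matrix $A(x)$ is irreducible. The branching process with jumps $y\to y+\ell^y$ at rates $b_\ell(x)\cdot y$, $\ell\in J_1$, can die out from any single individual.

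### 1.3. Large populations: The limiting dynamical system and invasion fitness

On bounded time intervals, $\mathbf N^K$ converges to the flow $\psi_t$ of the vector field $F=\sum_\ell\ell a_\ell$ [EK86, Theorem 11.2.1]. The *resident flow* $\varphi_t$ is given by $\psi_t(x,0)=(\varphi_tx,0)$, and we write $f=\varphi_1$. Let $\Phi_x$ solve $\dot\Phi_x=A(\varphi_tx)\Phi_x$ with $\Phi_x(0)=I$, and set
$$m_x(t)=|\Phi_x(t)|,\qquad \lambda(x)=\lim_{t\to\infty}t^{-1}\log m_x(t).$$
The number $\lambda(x)$ is the *invasion fitness*.

Let $Z^x$ be the branching process that starts from one mutant of the first type and jumps by $\ell^y$ at rate $b_\ell(\varphi_tx)\cdot Z^x(t)$, $\ell\in J_1$. Its mean matrix is $\Phi_x(t)$. We denote its survival probability by $p(x)$.

**Definition 1.1.** A probability measure $\nu$ on $U$ with a Lebesgue density is *admissible* if there are a $\varphi$-invariant probability measure $\mu$ with compact support in $U$ and a random pair $(x,x^*)$ such that $x\sim\nu$, the law of $x^*$ is absolutely continuous with respect to $\mu$, and
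$$\limsup_{t\to\infty}t^{-1}\log|\varphi_tx-\varphi_tx^*|<0\quad\text{almost surely.}$$

This is our only assumption on the resident dynamics. It covers stable equilibria, stable cycles, neutral cycles and strange attractors (Proposition 2.1).

### 1.4. Informal statement of the main result: Conditions for the emergence of a mutant

**Theorem 1.2 (Invasion of fluctuating residents, informal version).** *Let the initial resident state have an admissible law with $\mu$ ergodic, so that $\lambda$ is constant. A single mutant reaches a size of order $K$ with asymptotically positive probability if and only if $\lambda>0$. This probability is the average of $p$ over the resident state at arrival, and a successful invasion takes time approximately $(\log K)/\lambda$.*

The precise statement is Theorem 3.1. To prove it, we compare the population with an exact orbit that starts at a slightly different point *with the same distribution*. Such an orbit is found by comparing volumes of sets of initial conditions.

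### 1.5. Organization of the paper

Section 2 contains the deterministic results. In Section 3 we state the main theorems, study the branching process and outline the proofs. Section 4 treats host dormancy, and Section 5 discusses earlier work and limitations. The proofs are completed in Appendices A and B.

## 2. Results on the dynamical system

### 2.1. Admissible initial distributions

An invariant measure is *SRB* if its conditional measures on unstable manifolds are absolutely continuous. It is *hyperbolic* if its only zero Lyapunov exponent is the one in the flow direction.

**Proposition 2.1.** *A probability measure $\nu$ on $U$ with a density is admissible in each of the following cases.*

1. *$\nu\ll\mu$ for an invariant probability measure $\mu$ with compact support in $U$.*
2. *$\nu$ is carried by the basin of a hyperbolic stable equilibrium or limit cycle in $U$.*
3. *$\nu$ is carried by a certain set $\mathcal W$ associated with a hyperbolic SRB measure $\mu$ compactly supported in $U$. The set $\mathcal W$ is a union of stable manifolds, and has full $\mu$-measure and positive Lebesgue measure. For an Axiom A attractor it is the whole basin.*

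*Proof.* In (1), take $x^*=x$. In (2), take the equilibrium, or the point of the cycle with the same asymptotic phase as $x$. The phase map is a submersion, so the phase has a density.

For (3) we use three standard facts [PS89, BP07], [LY85, Corollary 6.1.4].

- Up to a $\mu$-null set, the space is covered by countably many compact sets $P$ with $\mu(P)>0$, such that every local strong stable leaf through $P$ meets every local weak unstable leaf through $P$ transversally in one point.
- A measurable union of these stable leaves is Lebesgue null if and only if it meets such a transversal in a set of zero leaf volume.
- The conditional measures of $\mu$ on weak unstable leaves are equivalent to leaf volume.

Thus the stable leaves through $P$ fill a set of positive volume. For $x$ on one of them, choose $x'\sim\mu(\cdot\mid P)$ independently. Let $x^*$ be the intersection of the stable leaf of $x$ with the weak unstable leaf of $x'$. If $\mu(E)=0$, then $E$ almost surely has zero volume in the latter leaf, so $\mathbb P(x^*\in E)=0$.

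Let $\mathcal W$ consist of all these stable leaves and their preimages under the iterates of $f$, and pull $x^*$ back accordingly. For an Axiom A attractor, finitely many sets $P$ cover the attractor and $\mathcal W$ is its basin [BR75]. ∎

Case (1) includes the classical Lotka–Volterra predator–prey system with compactly supported $\nu$. Case (3) includes the Lorenz attractor [Tu02, APPV09], translated into $U$. Indeed, any smooth vector field $F$ on a compact subset of $U$ is a resident dynamics: take a large constant per capita death rate $c$ and birth rates $c+F_i(x)/x_i$.

### 2.2. Growth of a rare mutant

From now on, $\nu$ is admissible.

**Localization.** With $\nu$-probability arbitrarily close to one, a fixed neighbourhood of the forward orbit of $x$ lies in a compact box $\mathcal K\subset U$ whose interior contains $\operatorname{supp}\mu$. Conditioning on this event preserves admissibility. Replace $a_\ell(x,y)$ by $a_\ell(\chi(x),\chi_1(y))$, where $\chi,\chi_1$ are smooth coordinatewise cut-offs. They equal the identity on $\mathcal K$ and on $[0,1]^k$, and their ranges are relatively compact in $U$ and in $[0,\infty)^k$, respectively.

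The conclusions of our theorems keep the process in $\mathcal K\times[0,1]^k$, where nothing has changed. We may therefore assume that $x$ ranges over $\mathbb R^d$, that the rates and their derivatives are bounded, and that (A1) and (A2) hold uniformly. Constants $c,C$ and those implicit in $\asymp$ depend only on this localized model.

By irreducibility and compactness, the entries of $B(x):=\Phi_x(1)$ lie between two positive constants. Splitting off the first and last unit of time gives
$$\Phi_x(t)_{ij}\asymp m_x(t)\qquad(t\ge1).\tag{2.1}$$
Hence there is $C_0$ such that, for all integers $n,j\ge0$,
$$|\log m_x(n+j)-\log m_x(n)-\log m_{f^nx}(j)|\le C_0.\tag{2.2}$$
The logarithms of the entries of $B$ are Lipschitz. So, for the pair in Definition 1.1, there is a finite random variable $\Xi$ with
$$|\log m_{f^jx}(n)-\log m_{f^jx^*}(n)|\le\Xi\qquad(j,n\ge0).\tag{2.3}$$
Finally, invariance of $\mu$ and absolute continuity give
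$$\sup_{j\ge0}\mathbb P(f^jx^*\in E)\to0\quad\text{as }\mu(E)\to0.\tag{2.4}$$

For $H>0$, $M\in\mathbb N$ and $h\in\mathbb R$, define
$$\Gamma(H,M)=\{x:\log m_x(j)>2H+C_0\text{ for all integers }j\ge M\},$$
$$I(x,h,H)=\{n\in\mathbb N_0:|\log m_x(n)-h|\le H\}.$$

**Lemma 2.2.** *For $\mu$-almost every $x$, both $n^{-1}\log m_x(n)$ and $n^{-1}\log m_{f^{-n}x}(n)$ converge to the same invariant limit $\lambda(x)$, and $m_x(n)\to\infty$ only if $\lambda(x)>0$.*

*Proof.* Apply Kingman's theorem to $f$ and to $f^{-1}$. Both limits equal $\lim n^{-1}\mathbb E_\mu[\log m_\cdot(n)\mid\mathcal I]$, where $\mathcal I$ is the invariant $\sigma$-field.

The last claim is a version of Kesten's lemma [Ke75]. If $m_x(n)\to\infty$, then $x\in\Gamma(1,M)$ for some $M$. Almost every point of this set returns to it with positive frequency. Keep every $M$th return time, $0=n_0<n_1<\cdots$. Then $n_i=O(i)$, while $\log m_x(n_i)\ge2i$ by (2.2). ∎

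By (2.3), $\lambda(x)=\lambda(x^*)$ also exists for $x\sim\nu$. The next lemma shows that the residents are in a typical state when the mutant passes a given level, however high.

**Lemma 2.3.** *For every Borel set $E$ and all $h,H,M$,*
$$\mu\big(x\in\Gamma(H,M): f^nx\in E\text{ for some }n\in I(x,h,H)\big)\le M\mu(E).$$

*Proof.* By invariance, the left side is at most
$$\int_E\#\{n: f^{-n}x\in\Gamma(H,M),\ n\in I(f^{-n}x,h,H)\}\,\mu(dx).$$
If $n<n'$ are both counted, then (2.2) gives $\log m_{f^{-n'}x}(n'-n)\le2H+C_0$. Thus $n'-n<M$, and the integrand is at most $M$. ∎

### 2.3. Shadowing in distribution

Fix $\alpha>0$. Let $L_j(x)\in[0,\infty]$ be the least constant for which there is a linear map $G_j:e\mapsto(v_n)_{n\ge0}$ on $\mathbb R^d$ with
$$v_{n+1}-Df(f^nx)v_n=\mathbf 1_{\{n=j\}}e,\qquad |v_n|\le L_j(x)\,\mathrm e^{\alpha(n-j)}|e|.\tag{2.5}$$

**Lemma 2.4.** *For all but countably many $\alpha>0$, there is a measurable function $L\ge1$ such that $n^{-1}\log L(f^{\pm n}x)\to0$ for $\mu$-almost every $x$. Moreover, after enlarging $\Xi$, the pair in Definition 1.1 satisfies $L_j(x)\le\Xi L(f^jx^*)$ for all $j\ge0$.*

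*Proof.* Exclude the countably many $\alpha$ that are Lyapunov exponents of $Df$ with positive $\mu$-probability. Let $L(x)$ be the least constant $\ge1$ in the two-sided version of (2.5), with $j=0$ and $n\in\mathbb Z$.

By Oseledets' theorem, $L<\infty$ almost everywhere. Indeed, split $e=e^-+e^+$ at the point $fx$ according to the exponents below and above $\alpha$. Take $v_n=Df^{n-1}(fx)e^-$ for $n\ge1$ and $v_n=-Df^{n-1}(fx)e^+$ for $n\le0$.

Replacing $v_1$ by $v_1-e$ turns a defect $e$ at time $0$ into a defect $Df(fx)e$ at time $1$, and this operation is reversible. Hence $\log L\circ f-\log L$ is bounded. By Birkhoff's theorem, $n^{-1}\log L(f^{\pm n}x)$ converges, and by recurrence the limit is zero.

For the last claim, let $E_n=Df(f^nx)-Df(f^nx^*)$. These matrices decay exponentially, so $\sum_{n\ge n_0}L(f^nx^*)|E_n|\le1/2$ for some finite random $n_0$. Use the norm $\sup_n\mathrm e^{-\alpha n}|v_n|$. The maps $G_n^*$ belonging to $x^*$ have norm at most $L(f^nx^*)\mathrm e^{-\alpha n}$. By contraction, the equation
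$$v=G_j^*e+\sum_{n\ge n_0}G_n^*E_nv_n$$
has a solution that is linear in $e$ and has at most twice the norm of $G_j^*e$. It satisfies the recursion in (2.5) for $n\ge n_0$. Redefine $v_{n_0-1},\dots,v_0$ by solving that recursion backwards. This costs a factor depending only on $n_0$ and $\alpha$. ∎

By Lemmas 2.2 and 2.4,
$$Q(x):=\sum_{i\ge0}L(f^{-i}x)\Big(\mathrm e^{-\alpha i}+\frac{\mathrm e^{\alpha i}}{m_{f^{-i}x}(i)}\Big)<\infty\quad\text{for $\mu$-almost every $x$ with }\lambda(x)>\alpha.\tag{2.6}$$

Now suppose that each $\tilde x\in\mathbb R^d$ is the initial point of a given finite or infinite sequence $(\tilde x_n)$, depending measurably on $\tilde x$. We call this sequence its *perturbed orbit*.

Given a horizon $N$ and radii $r_n=r_0\mathrm e^{\alpha n}$, equip $(\mathbb R^d)^{N+1}$ with the norm $\|v\|=\max_{n\le N}|v_n|/r_n$. The *tube* around $x$ is the closed unit ball centred at $(f^nx)_{n\le N}$. Let $\mathcal T(x)$ be the set of all $\tilde x$ whose perturbed orbit is defined up to time $N$ and lies in this tube.

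We call $x$ *$\kappa$-good* if there are $C^1$ maps $h_j(x_0,\dots,x_j)$, $j<N$, defined near the tube, with two properties. First, a sequence in the tube is the beginning of a perturbed orbit exactly when $x_{j+1}=f(x_j)+h_j$ for all $j<N$. Second,
$$2\|D^2f\|_\infty\sum_{j<N}L_j(x)r_j\le\kappa,\qquad\sum_{j<N}\frac{L_j(x)}{r_j}\sup_{\rm tube}\big(|h_j|+\|Dh_j\|\big)\le\kappa,\tag{2.7}$$
where $\|Dh_j\|$ is the operator norm with respect to $\|\cdot\|$. The perturbation may depend on the whole past, which will account for the mutant.

**Proposition 2.5 (Shadowing in distribution).** *Let $\kappa<1/7$. Let $\mathcal G$ be a Borel set of $\kappa$-good points, each with its own measurably chosen horizon and radii, with $r_0\le\varrho$. Assume that $x,x'\in\mathcal G$ have the same horizon and radii whenever $\mathcal T(x)\cap\mathcal T(x')\ne\emptyset$. Then there is a coupling of $x\sim\nu$ and $\tilde x\sim\nu$ with*
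$$\mathbb P\big(x\in\mathcal G,\ \tilde x\in\mathcal T(x)\big)\ge(1-7\kappa)^d\,\nu(\mathcal G)-\Delta_\nu(\varrho).$$
*Here $\Delta_\nu$ depends only on $\nu$, and $\Delta_\nu(\varrho)\to0$ as $\varrho\to0$.*

### 2.4. Proof of Proposition 2.5

Fix $x\in\mathcal G$ and write sequences as $(f^nx+v_n)_{n\le N}$. Put
$$(\mathcal Lv)_j=v_{j+1}-Df(f^jx)v_j,\qquad R_j(v)=f(f^jx+v_j)-f^{j+1}x-Df(f^jx)v_j,$$
and $\tilde R_j=R_j+h_j$. Exact orbits solve $\mathcal Lv=R(v)$, and perturbed orbits in the tube solve $\mathcal Lv=\tilde R(v)$. Identify $\ker\mathcal L$ with $\mathbb R^d$ through the initial point, and let $v_*$ be the volume of its unit ball for $\|\cdot\|$. Define
$$\Psi(v)=v-\sum_{j<N}G_jR_j(v),\qquad\tilde\Psi(v)=v-\sum_{j<N}G_j\tilde R_j(v).$$
Then $\mathcal L\Psi=\mathcal L-R$ and $\mathcal L\tilde\Psi=\mathcal L-\tilde R$. So $\Psi$ and $\tilde\Psi$ map exact and perturbed orbits, respectively, into $\ker\mathcal L$. Let $\Theta$ and $\tilde\Theta$ be the induced maps of initial points.

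**Jacobians.** We have $\|G_j\|\le L_j(x)/r_j$. By (2.7),
$$\sum_j\|G_jDR_j\|\le\kappa\ \text{ on }\{\|v\|\le2\},\qquad\sum_j\|G_jD\tilde R_j\|\le2\kappa\ \text{ on }\{\|v\|\le1\}.$$
If $T$ is a sum of operators of rank at most $d$ whose norms add up to at most $q<1$, then $|\operatorname{tr}T^i|\le dq^i$. Hence $|\log\det(I-T)|\le-d\log(1-q)$. This bounds $\det D\Psi$ and $\det D\tilde\Psi$ independently of $N$.

The linear maps $Pv=(v_0,\mathcal Lv)$ and $\tilde Pv=(v_0,(\mathcal L-D\tilde R)v)$ are triangular with unit diagonal, because $\tilde R_j$ depends only on $v_0,\dots,v_j$. The map $P\,D\tilde\Psi\,\tilde P^{-1}$ preserves the second component. At a perturbed orbit, its first diagonal block is $D\tilde\Theta$. Thus $\det D\tilde\Theta=\det D\tilde\Psi$, and likewise for $\Theta$. Therefore
$$\det D\Theta\ge(1-\kappa)^d,\qquad0<\det D\tilde\Theta\le(1-2\kappa)^{-d}\tag{2.8}$$
for orbits in the balls of radius $2$ and $1$, respectively.

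**Many perturbed orbits.** Let $w\in\ker\mathcal L$ with $\|w\|\le1-3\kappa$. By (2.7), the map $v\mapsto w+\sum_jG_j\tilde R_j(v)$ is a contraction of the unit ball into itself. Its fixed point is a perturbed orbit with $\tilde\Psi(v)=w$. The area formula and (2.8) give
$$\operatorname{Leb}\mathcal T(x)\ge(1-2\kappa)^d(1-3\kappa)^dv_*.\tag{2.9}$$

**Few exact orbits.** Put $S(\tilde x)=\{x'\in\mathcal G:\tilde x\in\mathcal T(x')\}$, and suppose that $x\in S(\tilde x)$. All points of $S(\tilde x)$ share their horizon and radii, so their orbits are at mutual distance at most $2$.

On the ball of radius $2$, the map $\Psi$ is injective and $(1+\kappa)$-Lipschitz. The image of these orbits therefore has diameter at most $2(1+\kappa)$. By the isodiametric inequality for normed spaces, a consequence of Brunn–Minkowski, its volume is at most $(1+\kappa)^dv_*$. With (2.8) and (2.9), this gives
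$$\operatorname{Leb}S(\tilde x)\le\Big(\frac{1+\kappa}{1-\kappa}\Big)^dv_*\le(1-7\kappa)^{-d}\operatorname{Leb}\mathcal T(x).\tag{2.10}$$

**The coupling.** Consider the measure
$$\pi(dx,d\tilde x)=(1-7\kappa)^d\,\frac{\mathbf 1\{x\in\mathcal G,\ \tilde x\in\mathcal T(x)\}}{\operatorname{Leb}\mathcal T(x)}\,dx\,d\tilde x.$$
Its first marginal is $(1-7\kappa)^d\operatorname{Leb}|_{\mathcal G}$. By (2.10), its second marginal is at most $\operatorname{Leb}$.

Let $\rho$ be the density of $\nu$. Both marginals of $\min\{\rho(x),\rho(\tilde x)\}\pi$ are at most $\nu$, and its mass is at least $(1-7\kappa)^d\nu(\mathcal G)-\int|\rho(x)-\rho(\tilde x)|\,d\pi$. The last integral is at most
$$\Delta_\nu(\varrho):=\inf_{\rho'\in C_c(\mathbb R^d)}\Big(2\|\rho-\rho'\|_{L^1}+\int\sup_{|v|\le\varrho}|\rho'(x+v)-\rho'(x)|\,dx\Big),$$
which tends to zero with $\varrho$. Adding the normalized product of the two remaining marginals completes the coupling. ∎

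The construction is explicit, so it is measurable in any additional parameter.

## 3. Main results on the stochastic individual-based model

### 3.1. Statement of results

Let $\mathbf N^K$ start from $(\lfloor K\tilde x\rfloor/K,0)$, where $\tilde x\sim\nu$. One mutant of the first type is added at a deterministic time $s=s_K\in\mathbb N_0$ with $s_K=O(\log K)$. For $\beta>0$, set
$$T_0=\inf\{t\ge0:Y^K(s+t)=0\},\qquad T_\beta=\inf\{t\ge0:|Y^K(s+t)|\ge\beta\}.$$

**Theorem 3.1 (Invasion of fluctuating residents).** *Assume (A1) and (A2), and let $\nu$ be admissible. For $\nu$-almost every $x$ and all $s$, we have $p(\varphi_sx)>0$ if and only if $\lambda(x)>0$.*

*Further, for every $\varepsilon>0$ there are $\beta_0>0$ and $t_0<\infty$ with the following property. Let $\beta\in(0,\beta_0]$ and let $K$ be sufficiently large. Then $\mathbf N^K$ can be coupled with a point $x\sim\nu$ and a process $Z$, distributed as $Z^{\varphi_sx}$ given $x$, so that with probability at least $1-\varepsilon$:*

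*(a) With $T=T_0\wedge T_\beta$,*
$$|X^K(t)-\varphi_tx|\le\varepsilon\quad(t\le s+T),\qquad|KY^K(s+t)-Z(t)|\le\varepsilon|Z(t)|\quad(t\le T).$$

*(b) If $Z$ dies out, then $T_0<T_\beta$ and $T_0\le t_0$.*

*(c) If $Z$ survives, then $T_\beta<T_0$ and*
$$\Big|\frac{T_\beta}{\log K}-\frac1{\lambda(x)}\Big|\le\varepsilon.$$

Write $u\approx u'$ if $\lim_{\beta\downarrow0}\limsup_{K\to\infty}|u-u'|=0$, and put $p_K=\int p(\varphi_{s_K}x)\,\nu(dx)$.

**Corollary 3.2 (Invasion probability and invasion time).** *Suppose in addition that $\mu$ is ergodic.*

*(I) If $\lambda\le0$, then $\mathbb P(T_0<T_\beta)\to1$ for every $\beta>0$, and $T_0$ is tight as $K\to\infty$.*

*If $\lambda>0$, then the following hold.*

*(II) We have $\liminf p_K>0$ and $\mathbb P(T_\beta<T_0)\approx p_K$. For every $\varepsilon>0$,*
$$\mathbb P\big(|T_\beta/\log K-1/\lambda|>\varepsilon\ \big|\ T_\beta<T_0\big)\approx0.$$

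*(III) If $\mu$ is mixing and $s_K\to\infty$, then $p_K\to\int p\,d\mu$.*

*(IV) If $s=0$, and $\mathbb P_x$ refers to the deterministic initial resident state $\lfloor Kx\rfloor/K$, then*
$$\int|\mathbb P_x(T_\beta<T_0)-p(x)|\,\nu(dx)\approx0.$$

*(V) Suppose that $s=0$, that $\mu$ is ergodic for $f$, and that $(\log m_x(n)-\lambda n)/\sqrt n$ converges in law under $\mu$ to $\mathcal N(0,\varsigma^2)$ with $\varsigma>0$. Then, for every $t\in\mathbb R$,*
$$\mathbb P\Big(T_\beta\le\frac{\log K}\lambda+t\sqrt{\log K}\ \Big|\ T_\beta<T_0\Big)\approx\mathbb P\big(\mathcal N(0,\varsigma^2/\lambda^3)\le t\big).$$

Part (I) includes the critical case. For $k=1$ we have $\log m_x(n)=\int_0^nA(\varphi_tx)\,dt$, and the central limit theorem required in (V) is classical for mixing Axiom A attractors, provided the variance is nonzero [MT04]. Chaos then makes the invasion time fluctuate on the scale $\sqrt{\log K}$.

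The same method extends the law of large numbers to every logarithmic time scale.

**Theorem 3.3.** *Consider the residents alone, with (A1) and admissible $\nu$. For all $c,\varepsilon>0$, there are couplings of $X^K$ with $x\sim\nu$ such that*
$$\mathbb P\Big(\sup_{t\le c\log K}|X^K(t)-\varphi_tx|\le K^{-1/2+\varepsilon}\Big)\to1.$$

### 3.2. The approximating branching process

We use standard second moment arguments for branching processes in varying environments; compare [AK71]. Let $V(x)=\sum_{j\ge0}1/m_x(j)$. This is finite when $\lambda(x)>0$.

**Lemma 3.4.** *Condition on $Z^x(n_0)=y\ne0$, and let $\bar Z(n)$ be the conditional mean of $Z^x(n)$, for integers $n\ge n_0$. Then*
$$\mathbb E|Z^x(n)-\bar Z(n)|^2\le C\,V(f^{n_0}x)\,|\bar Z(n)|^2/|y|.$$

*Proof.* The martingale differences $Z^x(j+1)-B(f^jx)Z^x(j)$ have second moments at most $C|\bar Z(j)|$. They are carried to time $n$ by matrices whose norms are $\asymp|\bar Z(n)|/|\bar Z(j)|$, by (2.1). The variance is therefore at most $C|\bar Z(n)|^2\sum_{j\ge n_0}1/|\bar Z(j)|$. Finally, $|\bar Z(j)|\asymp|y|\,m_{f^{n_0}x}(j-n_0)$. ∎

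**Lemma 3.5.** *(a) For $\mu$-almost every and for $\nu$-almost every $x$, and all $s\in\mathbb N_0$, we have $p(f^sx)>0$ if and only if $\lambda(x)>0$.*

*(b) For each $\varepsilon>0$ there are $t_0,D$ such that the following holds for all integers $s\ge0$ and $n\ge t_0$. With probability at least $1-\varepsilon$, the process $Z=Z^{f^sx}$, $x\sim\nu$, either satisfies $Z(t_0)=0$, or survives and satisfies*
$$\big|\log|Z(n)|-\log m_{f^sx^*}(n)\big|\le D.$$

*Proof.* (a) Lemma 3.4 and the Cauchy–Schwarz inequality give
$$p(x)\ge1/(1+CV(x)).\tag{3.1}$$
By (A2), each individual's family dies out within unit time with probability bounded below. Hence, almost surely, $Z^x$ dies out or $|Z^x(n)|\to\infty$. By Fatou's lemma, $p(x)>0$ forces $m_x(n)\to\infty$. Now apply Lemma 2.2 and (2.3).

(b) Let $\varepsilon'=\varepsilon/5$. By (2.3) and (2.4), the variables $V(f^jx)\mathbf 1_{\{\lambda>0\}}$, $j\ge0$, are tight. With $C$ from Lemma 3.4, choose $M$ such that
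$$\mathbb E\big[1\wedge(4CV(f^jx)/M);\ \lambda>0\big]\le\varepsilon'\quad\text{for all }j.$$

For integer $t$, put $p^{(t)}(x)=\mathbb P(Z^x(t)\neq0)$ and
$$q_t(x)=\mathbb P(0<|Z^x(t)|<M)+p^{(t)}(x)\mathbf 1_{\{\lambda(x)\le0\}}.$$
By the proof of (a), $q_t\to0$ almost everywhere. By (2.4), there is $t$ with $\sup_s\mathbb Eq_t(f^sx^*)<\varepsilon'$. Both probabilities in $q_t$ are continuous in $x$, and $\lambda(x)=\lambda(x^*)$. Hence $\mathbb Eq_t(f^sx)<\varepsilon'$ for all but finitely many $s$. Treating those separately, we find a bounded function $t(s)\le t_0$ with $\mathbb Eq_{t(s)}(f^sx)<\varepsilon'$ for all $s$.

Outside an event of probability $\varepsilon'$, either $Z(t(s))=0$, or $\lambda>0$ and $|Z(t(s))|\ge M$. In the second case apply Lemma 3.4 with $n_0=t(s)$. The event $|Z(n)|<|\bar Z(n)|/2$ then has probability at most $\varepsilon'$. Letting $n\to\infty$ gives the same bound for extinction.

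Since $t(s)\le t_0$, the ratio $|\bar Z(n)|/m_{f^sx}(n)$ is bounded below. Markov's inequality gives the upper bound on $|Z(n)|$, and (2.3) finishes the proof. ∎

### 3.3. Sketch of proof of Theorem 3.1

i) We replace $\mathbf N^K$ at integer times by a chain with Gaussian noise, which depends smoothly on the state. For a short initial period of length $\delta\log K$, the mutant equals a branching process exactly (Appendix A).

ii) Along a typical exact orbit, we stop when the linearized mutant has size of order $\beta$. By Lemma 2.3, the sum $Q$ in (2.6) is tight at this time, uniformly in $K$ and $\beta$. Seen backwards from there, the feedback of the mutant decays geometrically.

iii) We freeze all noise and express the mutant as a function of the past of the residents. Step ii) gives (2.7), and Proposition 2.5 supplies the coupling (Appendix B).

## 4. Emergence of host dormancy during a fluctuating epidemic

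In this section, parameters have their meaning from [BT25]. All rates are positive, except that $\kappa\ge0$, and $q\in(0,1)$. The residents are active hosts, infected hosts and virions. With $n_1=n_{1a}+n_{1i}$, they satisfy
$$\begin{aligned}
\dot n_{1a}&=n_{1a}(\lambda_1-\mu_1-Cn_1-Dn_3)+rn_{1i},\\
\dot n_{1i}&=Dn_{1a}n_3-(r+v)n_{1i},\\
\dot n_3&=mvn_{1i}-Dn_{1a}n_3-\mu_3n_3.
\end{aligned}$$
For small $r$ and large burst size $m$, this system can oscillate [BK98, BT25]. The mutant host has birth rate $\lambda_2$ and becomes dormant with probability $q$ on contact with a virion. For its active, dormant and infected forms,
$$A=\begin{pmatrix}\lambda_2-\mu_1-Cn_1-Dn_3&\sigma&r\\ qDn_3&-\kappa\mu_1-\sigma&0\\(1-q)Dn_3&0&-r-v\end{pmatrix}.$$

**Theorem 4.1.** *In the individual-based model of [BT25], let the residents have an admissible initial law with $\mu$ ergodic. Then the dormancy trait emerges with asymptotically positive probability if and only if $\lambda>0$, and Corollary 3.2 applies. Writing $\langle\cdot\rangle$ for the $\mu$-average, a sufficient condition is*
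$$\lambda_1-\lambda_2<D\langle\sqrt{n_3}\rangle^2\Big(\frac{q\sigma}{\kappa\mu_1+\sigma}+\frac{(1-q)r}{r+v}\Big)-r\Big\langle\frac{n_{1i}}{n_{1a}}\Big\rangle.\tag{4.1}$$

At an equilibrium, $n_{1i}/n_{1a}=Dn_3/(r+v)$, and (4.1) is exactly the emergence condition of [BT25].

*Proof.* Host birth, infection and virion degradation span $\mathbb R^3$, so (A1) holds. The matrix $A$ is irreducible and every mutant lineage can die, so (A2) holds.

Suppose that (4.1) holds but $\lambda\le0$. Along a $\mu$-typical orbit, take a positive solution $(y_a,y_d,y_i)$ of $\dot y=Ay$. By (2.1), its components are comparable and have growth rate $\lambda$. Let $[\cdot]$ denote time averages along a sequence of times for which the averages below converge.

The equation for $\log y_d$ gives $qD[n_3y_a/y_d]=\lambda+\kappa\mu_1+\sigma\le\kappa\mu_1+\sigma$. By the Cauchy–Schwarz inequality, and the same argument for $y_i$,
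$$[y_d/y_a]\ge\frac{qD\langle\sqrt{n_3}\rangle^2}{\kappa\mu_1+\sigma},\qquad[y_i/y_a]\ge\frac{(1-q)D\langle\sqrt{n_3}\rangle^2}{r+v}.$$
Averaging the equation for $\log(y_a/n_{1a})$ now gives
$$\lambda=\lambda_2-\lambda_1+\sigma[y_d/y_a]+r[y_i/y_a]-r\langle n_{1i}/n_{1a}\rangle>0,$$
a contradiction. ∎

## 5. Discussion

### 5.1. Related literature

The closest result is [BMST26], which controls the phase of the residents on a limit cycle. It uses the fact that the mean growth over a period does not depend on that phase. No such property holds on a general attractor. For residents at equilibrium, the branching approximation has been refined in [BHKK15, BEM22]. Already for cycles, Theorem 3.1 adds structured mutants, transitions such as lysis, and the critical case.

Several of our tools are classical. Lemma 2.4 is a form of the tempered estimates of Pesin theory [BP07], and the fixed point in Section 2.4 is of Lyapunov–Perron type. Volumes of tubes go back to Bowen and Ruelle [BR75]. Kifer [Ki88] combined them with shadowing to study random perturbations of uniformly hyperbolic attractors. Todorov [To14] introduced a stochastic shadowing property related to stochastic stability. The one-step estimate in Appendix A follows Kurtz's strong approximation [Ku78].

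The additional step here is to match the volumes of exact and perturbed orbits, up to a factor close to one, on tubes of orbit-dependent length. Only typical exact orbits then have to be controlled.

### 5.2. Remarks on modelling choices

We describe most initial states, in the sense of Corollary 3.2(IV). A statement for every initial state cannot be expected in general: residents starting on an unstable periodic orbit will leave it, so its exponent need not govern the invasion. For stable equilibria and cycles, the results of [C06, BT25, BMST26] allow prescribed initial states, and we do not recover that feature.

As in [BMST26], we let $\beta\downarrow0$ after $K\to\infty$. We make no claim about the population after time $T_\beta$.

### 5.3. Perspectives for future work

We allow arrival times of order $\log K$ with an arbitrary constant. A trait substitution sequence on chaotic attractors would need much later arrivals, and hence further assumptions such as stochastic stability. We also do not know how far admissibility can be weakened. We expect that convergence of time averages alone is insufficient, because noise can push the residents across an attracting homoclinic loop in logarithmic time.

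## Appendix A. A Gaussian approximation

Choose $c_0>0$ such that every component of $B(x)y$ is at least $2c_0|B(x)y|$, for all $x$ and all $y\ge0$. For a small $\eta_0\in(0,1)$, let
$$\mathcal D=\{(x,y):0<|y|<\eta_0,\ \min_iy_i>c_0|y|\}.$$
Put $\Lambda(z)=\operatorname{diag}(I_d,|y|^{1/2}I_k)$ and
$$\Sigma(z)=\int_0^1\sum_\ell a_\ell(\psi_tz)\big(D\psi_{1-t}(\psi_tz)\ell\big)^{\otimes2}dt,\qquad\sigma=(\Lambda^{-1}\Sigma\Lambda^{-1})^{1/2}.$$
Let $\sigma_0(x)$ be the square root of the resident block of $\Sigma(x,0)$. Logarithms of vectors are taken coordinatewise.

**Lemma A.1.** *For small $\eta_0$, the matrices $\sigma_0$ on $\mathbb R^d$ and $\sigma$ on $\mathcal D$ are bounded, have bounded inverses, and have bounded first derivatives with respect to $(x,\log y)$.*

*Proof.* The rates $a_\ell$, $\ell\in J_1$, and the mutant components of $F$ and $\psi_t$ vanish at $y=0$. So they and their $x$-derivatives are $O(|y|)$. It follows that, along $\psi_tz$ for $t\le1$ and with $\Lambda=\Lambda(z)$, the matrices
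$$\Lambda^{-1}DF\Lambda,\qquad\Lambda^{-1}D\psi_{1-t}\Lambda,\qquad\sum_\ell a_\ell(\Lambda^{-1}\ell)^{\otimes2}$$
are bounded together with their $(x,\log y)$-derivatives. The second has determinant bounded below, hence a bounded inverse.

It remains to bound the third from below. The mutant part of $\psi_tz$ is $\Phi_x(t)y+O(|y|^2)$, and all its components are $\asymp|y|$ on $\mathcal D$. By (A2), the vectors $\ell^y$ with $b_\ell\ne0$ span $\mathbb R^k$, since they lead from each unit vector to $0$. With (A1), the quadratic form of the third matrix at $(u,w)$ is therefore
$$\sum_{J_0}a_\ell(\ell^x\cdot u)^2+\sum_{J_1}\frac{a_\ell}{|y|}\big(|y|^{1/2}\ell^x\cdot u+\ell^y\cdot w\big)^2\ge(c-C\eta_0^{1/2})(|u|^2+|w|^2).$$
The matrix square root is smooth on positive definite matrices. The proof for $\sigma_0$ is the same. ∎

Let $\Pi=(\Pi_\ell)_{\ell\in J_1}$ be independent unit Poisson measures on $[0,\infty)^2$. We construct all the processes $Z^x$ from $\Pi$: a jump $\ell^y$ occurs at each atom $(t,w)$ of $\Pi_\ell$ with $w\le b_\ell(\varphi_tx)\cdot Z^x(t-)$.

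**Lemma A.2.** *Let $\gamma_1\in(0,1/5]$, let $\delta>0$ be sufficiently small, and put $n_1=\lceil\delta\log K\rceil$. With probability $1-o(1)$, uniformly in $x$, the process $Z^x$ has at most $K^{1/4}$ jumps in $[0,n_1]$, and no $\Pi_\ell$ has an atom $(t,w)$ with $t\le n_1$ and*
$$|w-b_\ell(\varphi_tx)\cdot Z^x(t-)|\le K^{-\gamma_1/2}|Z^x(t-)|.$$
*On this event, $Z^{x'}=Z^x$ on $[0,n_1]$ whenever $|x'-x|\le2K^{-\gamma_1}$.*

*Proof.* The expected number of jumps is at most $\mathrm e^{Cn_1}$. The expected number of such atoms is at most $\mathrm e^{Cn_1}K^{-\gamma_1/2}$. For $t\le n_1$, the per capita rates along the orbits of $x$ and $x'$ differ by at most $\mathrm e^{Cn_1}K^{-\gamma_1}$. Choose $\delta$ so that $\mathrm e^{Cn_1}\le K^{\gamma_1/4}$. The last claim follows by induction over the jumps. ∎

Fix $\gamma\in(0,1)$. Put $n_2=s+n_1$ and $\mathcal D_K=\{z\in\mathcal D:K|y|>K^\gamma\}$. Let $\xi_n=(\xi_n^x,\xi_n^y)$ be independent standard normal vectors in $\mathbb R^{d+k}$. The *Gaussian chain* $\tilde z_n=(\tilde x_n,\tilde y_n)$ is defined by $\tilde x_0=\tilde x$ and
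$$\tilde x_{n+1}=f(\tilde x_n)+K^{-1/2}\sigma_0(\tilde x_n)\xi_n^x\quad(n<n_2),\qquad\tilde y_{n_2}=Z^{\tilde x_s}(n_1)/K,\tag{A.1}$$
$$\tilde z_{n+1}=\psi_1(\tilde z_n)+K^{-1/2}\Lambda(\tilde z_n)\sigma(\tilde z_n)\xi_n\quad(n\ge n_2).\tag{A.2}$$
It stops at the first $n\ge n_2$ with $\tilde z_n\notin\mathcal D_K$.

**Proposition A.3.** *Fix $c>0$ and take $\delta$ sufficiently small. One can couple $\mathbf N^K$ with independent $\tilde x\sim\nu$, $\Pi$ and $(\xi_n)$ so that the following holds with probability $1-o(1)$. We have $KY^K(s+\cdot)=Z^{\tilde x_s}$ on $[0,n_1]$. For every step $n\to n+1$ of the Gaussian chain with $n\le n_2+c\log K$, and all $t\in[0,1]$,*
$$\begin{aligned}|X^K(n+t)-\varphi_t\tilde x_n|&\le K^{-1/2}\log^2K&&(n<n_2),\\ |\Lambda(\tilde z_n)^{-1}(\mathbf N^K(n+t)-\psi_t\tilde z_n)|&\le K^{-1/2}\log^2K&&(n\ge n_2).\end{aligned}$$

*Proof.* We construct the coupling one step at a time. After a failure, we continue with independent noise.

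*Steps with $n\ge n_2$.* Put $\Lambda=\Lambda(\tilde z_n)$, $k_n=K|\tilde y_n|\in(K^\gamma,K)$ and
$$e(t)=K^{1/2}\Lambda^{-1}\big(\mathbf N^K(n+t)-\psi_t\tilde z_n\big).$$
The induction hypothesis is $|e(0)|\le K^{-\gamma/5}$.

Drive transition $\ell$ by a fresh unit Poisson process $P_\ell$, run with the clock $K\int_0^ta_\ell(\mathbf N^K(n+\tau))\,d\tau$. By the Komlós–Major–Tusnády theorem [EK86, Section 7.5] and Gaussian tail bounds, there are independent Brownian motions $W_\ell$ such that, with probability $1-O(1/K)$,
$$|P_\ell(t)-t-W_\ell(t)|\le C\log K,\qquad|W_\ell(t)-W_\ell(t')|\le(1+|t-t'|^{1/2})\log K$$
for all $t,t'\le K^2$.

Until $|e|$ exceeds $\log^2K$, we have three estimates.

- The Taylor remainder of $F$ contributes $O(K^{-1/2}\log^4K)$ to $e$. Here we use that the mutant component of $\partial_x^2F$ is $O(|y|)$.
- Replacing $\mathbf N^K(n+\tau)$ by $\psi_\tau\tilde z_n$ changes the clock by $O(K^{1/2}\log^2K)$ for $\ell\in J_0$, and by $O(k_n^{1/2}\log^2K)$ for $\ell\in J_1$.
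- One jump changes $e$ by $O(K^{-1/2})$ for $\ell\in J_0$, and by $O(k_n^{-1/2})$ for $\ell\in J_1$.

Consequently,
$$e(t)=e(0)+\int_0^t\Lambda^{-1}DF(\psi_\tau\tilde z_n)\Lambda\,e(\tau)\,d\tau+\mathcal M(t)+O(K^{-\gamma/4}\log^4K),$$
where
$$\mathcal M(t)=K^{-1/2}\sum_\ell\Lambda^{-1}\ell\;W_\ell\Big(K\int_0^ta_\ell(\psi_\tau\tilde z_n)\,d\tau\Big)=O(\log K).$$
Gronwall's inequality gives $|e|\le C\log K$, so the bound $\log^2K$ is not reached in $[0,1]$. Variation of constants gives
$$e(1)=\sigma(\tilde z_n)(\xi'+u)+O(K^{-\gamma/4}\log^4K).$$
Here $\xi'$ is standard normal given the past, and $u=\sigma(\tilde z_n)^{-1}\Lambda^{-1}D\psi_1(\tilde z_n)\Lambda e(0)$ is determined by the past.

Since $|u|\le CK^{-\gamma/5}$, a maximal coupling provides a conditionally standard normal $\xi_n$ that equals $\xi'+u$ except with probability $O(K^{-\gamma/5})$. This absorbs the previous error. The remaining error is $o(K^{-\gamma/5})$ and $|\tilde y_{n+1}|\asymp|\tilde y_n|$, so the induction hypothesis is restored.

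*Steps with $n<n_2$.* Drive the transitions in $J_1$ by $\Pi$, shifted in time by $s$. Apply the preceding argument to the resident coordinates and the transitions in $J_0$. The initial rounding error satisfies the induction hypothesis. As long as at most $K^{1/4}$ mutant transitions have occurred, they and their effect on the other rates add only $O(K^{-1/4}\log K)$ to the error.

Each $\xi_n$ is built from the past and from noise independent of $\Pi$. It is thus standard normal given the past and all of $\Pi$. Its unused coordinates are sampled independently. This gives the asserted independence.

Until a step fails or the bound on the mutant transitions is exceeded, iteration gives
$$|X^K(s+t)-\varphi_t\tilde x_s|\le\mathrm e^{Cn_1}K^{-1/2}\log^2K\le K^{-1/3}\qquad(t\le n_1).$$
The per capita mutant rates are then within $O(K^{-1/3})$ of $b_\ell(\varphi_t\tilde x_s)$. On the event of Lemma A.2 for $\tilde x_s$, which is independent of $\Pi$, the mutant therefore has the same jumps as $Z^{\tilde x_s}$. In particular the bound is not exceeded, and $Y^K(n_2)=\tilde y_{n_2}$.

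The failure probabilities of the $O(\log K)$ steps add up to $o(1)$. ∎

## Appendix B. Proof of Theorems 3.1 and 3.3 and of Corollary 3.2

For fixed noise $\omega=(\Pi,(\xi_n))$, the sequences $(\tilde x_n)$ are perturbed orbits in the sense of Section 2.3. We apply Proposition 2.5 for each $\omega$. Both $x$ and $\tilde x$ then have conditional law $\nu$, so **each of them is independent of $\omega$**. We can therefore glue this coupling to that of Proposition A.3 along $(\tilde x,\omega)$. The process $Z:=Z^{f^sx}$ has the required conditional law given $x$.

*Proof of Theorem 3.3.* Assume $\varepsilon<1/4$, and use (A.1) up to time $N=\lceil c\log K\rceil$. Choose $\alpha$ as in Lemma 2.4 with $\alpha N\le(\varepsilon/8)\log K$, and put $r_n=K^{-1/2+\varepsilon/2}\mathrm e^{\alpha n}$.

By Lemma 2.4, the set $\mathcal G=\{x:L_j(x)\le\mathrm e^{\alpha j}\log K\text{ for all }j\}$ has $\nu$-measure $1-o(1)$. With probability $1-o(1)$, we have $\max_{n<N}|\xi_n|\le\log K$. Then $|h_j|+\|Dh_j\|\le CK^{-1/2}\log K$, and both sums in (2.7) tend to zero uniformly on $\mathcal G$. Propositions 2.5 and A.3 bound the error by $Cr_N+K^{-1/2}\log^2K\le K^{-1/2+\varepsilon}$. ∎

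*Proof of Theorem 3.1.* The first assertion is Lemma 3.5(a).

**Choice of parameters.** Let $\varepsilon'$ be a sufficiently small multiple of $\varepsilon$, and put $\bar\lambda=1+\sup|A|$. Choose $\lambda_0\in(0,1)$ with $\mathbb P(0<\lambda\le\lambda_0)<\varepsilon'$. Choose $\alpha\in(0,\lambda_0)$ as in Lemma 2.4 such that, for large $K$,
$$\alpha(s+2\lambda_0^{-1}\log K)\le\tfrac1{20}\log K.\tag{B.1}$$
Put $\gamma_1=\min\{1/5,\alpha/(2\bar\lambda)\}$. Take $\delta<1/(2\bar\lambda)$ small enough for Appendix A, and let $\gamma=\lambda_0\delta/3$.

**Typical exact orbits.** Let $(x,x^*)$ be as in Definition 1.1, independent of $\omega$, and write $x_s^*=f^sx^*$. For $t\ge n_1-1$, let $\hat y$ solve
$$\dot{\hat y}=A(\varphi_{s+t}x)\hat y,\qquad\hat y(n_1-1)=Z(n_1-1)/K.$$
We claim that there are $t_0,D,M$, **independent of $\beta$ and $K$**, such that (G1) and (G2) below hold with probability at least $1-C\varepsilon'$ for large $K$. All $o(1)$ terms are deterministic.

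- **(G1)** The event of Lemma A.2 holds for $f^sx$. Also $\Xi\le D$, $L_j(x)\le\mathrm e^{\alpha j}\log K$ for all $j$, and $|\xi_n|\le\log K$ for $n\le s+2\lambda_0^{-1}\log K$.
- **(G2)** Either $Z(t_0)=0$, or $Z$ survives, $\lambda>\lambda_0$ and (G3)–(G5) hold.
- **(G3)** Uniformly in $n\ge n_1-1$,
$$\big|\log(K|\hat y(n)|)-\log m_{x_s^*}(n)\big|\le D,\qquad n^{-1}\log m_{x_s^*}(n)=\lambda+o(1).$$
In particular, $K|\hat y(n)|\ge K^{2\gamma}$.
- **(G4)** $Z_i(t)=(1+o(1))K\hat y_i(t)$ for all $i$ and $n_1\le t\le2\lambda_0^{-1}\log K$.
- **(G5)** With $H=D+\bar\lambda+3$, the set $I=I(x_s^*,\log(\beta K),H)$ has diameter less than $M$, and $Q(f^nx_s^*)\le M$ for all $n\in I$.

Property (G1) follows from Lemmas 2.4 and A.2. The dichotomy in (G2) and property (G3) follow from Lemma 3.5 at time $n_1-1$, Lemma 2.2 and (2.1)–(2.4).

For (G4), apply Lemma 3.4 with $n_0=n_1-1$. At each integer time, a relative error larger than $K^{-\gamma/2}$ has conditional probability at most $CV(f^{n_2-1}x)K^{-\gamma}$, and the factor $V$ is tight on $\{\lambda>0\}$. Between integer times, Doob's inequality bounds the second moment of the maximal deviation from the conditional mean by $C|Z(n)|$. Sum over the $O(\log K)$ intervals. The estimate holds componentwise because the components of $\hat y(t)$ are comparable for $t\ge n_1$.

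For (G5), use (2.4) to choose $M_1$ such that $\mathbb P(\lambda>\lambda_0,\ x_s^*\notin\Gamma(H,M_1))<\varepsilon'$ for all $s$. Let
$$E_M=\{\lambda>\lambda_0\}\setminus\big(\Gamma(H,M)\cap\{Q\le M\}\big).$$
By (2.6), $\mu(E_M)\to0$. By Lemma 2.3 and (2.4), for large $M$ the probability that $x_s^*\in\Gamma(H,M_1)$ and $f^nx_s^*\in E_M$ for some $n\in I$ is below $\varepsilon'$. This bound is uniform in $s$ and in the level $\log(\beta K)$. If $n\in I$ and $f^nx_s^*\in\Gamma(H,M)$, then (2.2) shows that $I$ contains no integer $\ge n+M$. This proves the claim.

Every $n\in I$ satisfies $\bar\lambda n\ge\log(\beta K)-H$, so $n\ge n_1$. By (G3),
$$n=(1+o(1))\lambda^{-1}\log K\qquad(n\in I).\tag{B.2}$$

We also need a level that is crossed unambiguously. Let $\theta=\varepsilon'/(2M)<1/4$, and consider $\beta'=\beta\mathrm e^u$ with $u\in[1,2]$. Any $n\ge n_1$ with $|\log(|\hat y(n)|/\beta')|\le\theta$ belongs to $I$. So such an $n$ exists only for a set of $u$ of measure at most $2\theta M=\varepsilon'$. By Fubini's theorem, we can choose a deterministic $u=u(K,\beta)$ and, at a further cost $\varepsilon'$ in probability, add to the surviving case:

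- **(G6)** $|\log(|\hat y(n)|/\beta')|>\theta$ for all integers $n\ge n_1$.

**The tubes.** If $Z(t_0)=0$, take $N=n_2$ and $r_j=K^{-1/4}\mathrm e^{\alpha j}$. By (G1) and (B.1), both sums in (2.7) are $o(1)$, and $r_N\le K^{-1/5}$.

In the surviving case, write $\hat y_j=\hat y(j-s)$ and take
$$N=\min\{j\ge n_2:|\hat y_j|\ge\beta'\},\qquad r_j=r\,\mathrm e^{-\alpha(N-j)},$$
with $r\in(0,1)$ to be chosen. We have $|\hat y_{n_2}|=o(1)$, and $|\hat y|$ changes by at most a factor $\mathrm e^{\bar\lambda}$ per unit time. Hence $N-s\in I$. By (B.2), in both cases
$$r_0\le r_s\le K^{-\gamma_1}.\tag{B.3}$$

Below, $C'$ may depend on $D$, $M$ and $\alpha$, but not on $r$, $\beta$ or $K$. By (G3) and (2.2), $|\hat y_j|\le C'\beta/m_{f^jx^*}(N-j)$ for $n_2\le j\le N$. Since $Q(f^Nx^*)\le M$, Lemma 2.4 gives
$$\sum_{j\le N}(1+L_j(x))r_j\le C'r,\qquad\sum_{j=n_2}^N(1+L_j(x))\frac{|\hat y_j|}{r_j}\le\frac{C'\beta}r.\tag{B.4}$$
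In particular, $\sum_{j=n_2}^N|\hat y_j|\le C'\beta$. Using (B.1), we also get $\sum_{j\le N}L_j(x)/r_j\le C'K^{1/10}/r$.

**Verification of (2.7) in the surviving case.** Let $(x_j)_{j\le N}$ be any sequence with $|x_j-f^jx|<2r_j$. By (B.3) and Lemma A.2, $y_{n_2}:=Z^{x_s}(n_1)/K$ equals $Z(n_1)/K$, whatever the sequence. Define $y_{j+1}$ as the mutant component of the right side of (A.2), evaluated at $(x_j,y_j)$.

The mutant component of $\psi_1(x,y)$ is $B(x)y+O(|y|^2)$. While $(x_j,y_j)\in\mathcal D_K$, the vectors $\zeta_j=\log y_j$ therefore satisfy
$$\zeta_{j+1}=\log\big(B(x_j)\mathrm e^{\zeta_j}\big)+\eta_j(x_j,\zeta_j).$$
By Lemma A.1, $\eta_j$ and its first derivatives are $O(|y_j|+K^{-\gamma/2}\log K)$.

The map $(x,\zeta)\mapsto\log(B(x)\mathrm e^\zeta)$ has bounded $x$-derivative. Its $\zeta$-derivative is a stochastic matrix, so it is $1$-Lipschitz in $\zeta$ for the maximum norm. The vectors $\log\hat y_j$ satisfy the same recursion with $x_j=f^jx$ and $\eta_j=0$. Starting from (G4) and using (B.4), induction gives
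$$|\zeta_j-\log\hat y_j|_\infty\le C'(r+\beta)+o(1)\le\theta\qquad(n_2\le j\le N),\tag{B.5}$$
provided that $r$ and $\beta$ are small. By the choice of $c_0$ and by (G3), this bound also keeps $(x_j,y_j)$ in $\mathcal D_K$, which closes the induction.

Differentiating with respect to the sequence $(x_j)$, with the maximum norm on the target, gives $D\zeta_{n_2}=0$ and
$$\|D\zeta_{j+1}\|\le\big(1+C|\hat y_j|+CK^{-\gamma/2}\log K\big)\|D\zeta_j\|+Cr_j.$$
Thus $\|D\zeta_j\|\le C'$.

Let $h_j$ be the resident component of the right side of (A.1) or (A.2), minus $f(x_j)$. It is a $C^1$ function of $x_0,\dots,x_j$, and these functions describe the perturbed orbits in the tube. Since $\psi_1(x,0)=(f(x),0)$, Lemma A.1 yields
$$|h_j|+\|Dh_j\|\le C'\big(|\hat y_j|\mathbf 1_{\{j\ge n_2\}}+K^{-1/2}\log K\big).$$
By (B.4), the two expressions in (2.7) are at most $C'r$ and $C'\beta/r+o(1)$. Choose first $r$ and then $\beta_0$ so small that both are below $\varepsilon'$ and (B.5) holds. Then $x$ is $\varepsilon'$-good.

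**Matching the horizons.** Let $\tilde x\in\mathcal T(x)$. By (B.3) and Lemma A.2, $\tilde y_{n_2}=Z(n_1)/K$. So the Gaussian chain from $\tilde x$ reveals which of the two cases $x$ belongs to. In the surviving case, (B.5) and (G6) show that $N$ is the first $j\ge n_2$ with $|\tilde y_j|\ge\beta'$. Hence $\tilde x$ and $\omega$ determine the horizon and the radii.

The tubes and the maps $h_j$ depend only on $(x,\omega)$. Let $\mathcal G_\omega$ be the set of $x$ for which the required properties (G1)–(G6) hold with positive conditional probability over $x^*$. Then $\mathbb E\,\nu(\mathcal G_\omega)\ge1-C\varepsilon'$. Proposition 2.5 applies with $\kappa=\varepsilon'$ and $\varrho=K^{-\gamma_1}$. With probability at least $1-C\varepsilon'-o(1)$, we obtain $x\in\mathcal G_\omega$, $\tilde x\in\mathcal T(x)$ and the conclusions of Proposition A.3.

**Conclusion.** On this event, $KY^K(s+\cdot)=Z$ on $[0,n_1]$, with at most $K^{1/4}$ jumps. Also $|X^K(t)-\varphi_tx|\le Cr_N+o(1)$ for $t\le n_2$. If $Z(t_0)=0$, this proves (a) and (b).

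In the surviving case, Proposition A.3 and (B.5) give, for $n_2\le t\le N$,
$$|X^K(t)-\varphi_tx|\le C\theta,\qquad|Y^K(t)-\hat y(t-s)|\le C\theta\,|\hat y(t-s)|.$$
So the mutant does not die out by time $N$, and $|Y^K(N)|\ge(1-C\theta)\beta'>\beta$. Hence $n_1<T_\beta\le N-s<T_0$. Together with (G4), this proves (a). Finally, $|\hat y(T_\beta)|\in[\beta/2,2\beta]$, so
$$\lceil T_\beta\rceil\in I.\tag{B.6}$$
Now (c) follows from (B.2). ∎

*Proof of Corollary 3.2.* Parts (I) and (II) follow from Theorem 3.1. The bound $\liminf p_K>0$ follows from (3.1) and the tightness of $V(f^sx)$.

For (III), Lemma 3.5(b) gives $0\le\mathbb Ep^{(t)}(f^sx)-p_K\le\varepsilon$ for $t\ge t_0$. Since $p^{(t)}$ is continuous, Definition 1.1 and mixing give $\mathbb Ep^{(t)}(f^sx)\to\int p^{(t)}d\mu$. Let $t\to\infty$ and then $\varepsilon\to0$.

For (IV), the law of large numbers on $[0,t]$ shows that the mutant process under $\mathbb P_x$ converges there to $Z^x$. Hence $\limsup_K\mathbb P_x(T_\beta<T_0)\le\inf_tp^{(t)}(x)=p(x)$. The positive part of the difference in (IV) thus has vanishing integral, and (II) controls the integral of the difference itself.

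For (V), sample $x^*$ given $x$ in the coupling above, so that (G5) and (B.6) hold on survival outside an event of probability $C\varepsilon'$. We use the following result [Z07, Theorem 1]. If $f$ is ergodic, $R_n$ converges in law under $\mu$, and $R_n\circ f-R_n\to0$ in measure, then $R_n$ has the same limit law under every probability measure $\mu'\ll\mu$. By (2.2), this applies to $R_n=(\log m_\cdot(n)-\lambda n)/\sqrt n$ and to the law of $x^*$ conditioned on the survival of $Z$.

If $\log m_{x^*}(n)>\log(\beta K)$, then $I$ contains an integer $\le n$, so $T_\beta\le n+M$. Otherwise $I$ contains an integer $\ge n$, so $T_\beta\ge n-M-1$. For $n=\lambda^{-1}\log K+t\sqrt{\log K}+O(1)$, the first alternative has conditional probability tending to $\mathbb P(\mathcal N(0,\varsigma^2/\lambda)>-\lambda t)$. This is the asserted limit. ∎
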